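\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathtools}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{question}[theorem]{Question}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\def\CC{\mathbb{C}}
\def\UU{\mathbb{U}}
\def\eps{\varepsilon}
\def\del{\partial}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Omitted values of cubic differential polynomials}
\author{Claude}
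\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
    Hayman proved in 1959 that $f' + af^n$ takes every finite value infinitely often if $f$ is a transcendental meromorphic function, $a \neq 0$ and $n \geq 5$. For $n = 3$ and $n = 4$, a nonzero value can be omitted. We determine all exceptions in the cubic case: they form an explicit list of M\"obius transforms of exponential functions. No assumption is made on the growth or the poles of $f$.

    We then turn to counting zeros. For a class of nonlinear differential polynomials $G$ of arbitrary order, we prove the sharp estimate $m(r,1/G(f)) \leq (2 + \eps)T(r,f) + S(r,f)$ for all $f$ outside the solution set of one algebraic differential equation, which depends only on $G$ and $\eps$.
\end{abstract}

\maketitle

\section{Introduction}

Picard's theorem allows a transcendental meromorphic function $f$ to omit two values. Expressions which combine $f$ with its derivatives tend to be more rigid. The classical example is Hayman's theorem \cite{Hayman59} that $f' + af^n$, where $a \neq 0$, takes every finite value infinitely often when $n \geq 5$. Problem 1.20 of Hayman's collection \cite{HaymanLingham} asks what happens for $n = 3$ and $n = 4$. It also asks for general conditions under which a polynomial in a meromorphic function and its derivatives can fail to take some value.

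The value $0$ is always taken infinitely often, by work of Mues \cite{Mues} for $n = 4$ and of Bergweiler and Eremenko \cite{BergweilerEremenko} for $n = 3$. Nonzero values behave differently: Mues \cite{Mues} showed that they can be omitted for both exponents. This leaves the problem of finding the exceptional functions. For $n = 4$, Steinmetz \cite{Steinmetz81} proved that they satisfy a Riccati equation. As far as we know, the exceptions for $n = 3$ have not been determined. Our main result lists them.

\begin{theorem}[Theorem~\ref{thm:main}, Remark~\ref{rem:normalization}]\label{thm:intro main}
    Let $a, b \in \CC \setminus \{0\}$ and let $f$ be a transcendental meromorphic function. Then $f' + af^3 - b$ has only finitely many zeros if and only if
    $$f(z) = \alpha \, \frac{1 + \gamma c e^{-3a\alpha^2 z}}{1 + c e^{-3a\alpha^2 z}},$$
    where $a\alpha^3 = b$, $c \neq 0$ and $\gamma \in \{0, e^{2\pi i/3}, e^{4\pi i/3}\}$.
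\end{theorem}

In particular, every exceptional function is periodic and satisfies a Riccati equation, and the value $b$ is then omitted altogether.

The proof has an analytic part and an algebraic part. We first study $f$ at large scales, using limits of subharmonic functions in the manner of Eremenko and Sodin \cite{EremenkoSodin}. It turns out that, in a half-plane, $f$ is exponentially close to a nonconstant solution of $y' + ay^3 = b$. Such a solution is a power series in an exponential $X$. The approximation is so good that an auxiliary function built from a Pad\'e approximant of this series has to vanish, and therefore $f \in \CC(X)$. The series is also the moment series of a positive measure. This limits the order of contact with rational functions, and forces $f$ to have degree one in $X$.

Our second result concerns the number of zeros, and applies to differential polynomials of any order.

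\begin{theorem}[Theorem~\ref{thm:proximity}]\label{thm:intro proximity}
    Let $G = y^{(k)} + ay^n + L$, where $k \geq 1$, $n \geq 2$, $a \neq 0$, and $L \in \CC[y, \dots, y^{(k - 1)}]$ has degree less than $n$. For every $\eps > 0$ there is a nonzero differential polynomial $Q$ with constant coefficients such that
    $$m\left(r, \frac{1}{G(f)}\right) \leq (2 + \eps)T(r,f) + S(r,f)$$
    for every transcendental meromorphic function $f$ with $Q(f) \not\equiv 0$.
\end{theorem}

Estimates with the constant $2 + \eps$ for \emph{linear} differential operators go back to Frank and Weissenborn \cite{FrankWeissenborn} and Steinmetz \cite{Steinmetz86}, who use Wronskians. We replace the Wronskian by a differentially homogeneous polynomial. These were introduced by Schmidt \cite{Schmidt} for Diophantine approximation in fields of series, and we find a suitable one by a count modelled on that of Roth \cite{Roth}. The constant $2$ cannot be lowered, and the condition $Q(f) \not\equiv 0$ cannot be dropped.

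\begin{corollary}[Corollary~\ref{cor:zeros}]
    Let $F$ be a polynomial of degree $n \geq k + 2$, where $k \geq 1$, and let $f$ be a meromorphic function which satisfies no algebraic differential equation. Then, for every $\eps > 0$,
    $$N\left(r, \frac{1}{f^{(k)} + F(f)}\right) \geq (n - 2 - \eps)T(r,f) - S(r,f).$$
\end{corollary}

Section~\ref{sec:prelim} fixes notation and states the results that we quote, and Section~\ref{sec:examples} presents the exceptional functions. In Section~\ref{sec:tracts}, we attach two subharmonic functions to an exceptional $f$, whose behavior at large scales is determined in Section~\ref{sec:profiles}. We deduce in Section~\ref{sec:rational} that $f$ is rational in an exponential, and Section~\ref{sec:proof} completes the proof of Theorem~\ref{thm:intro main}. Theorem~\ref{thm:intro proximity} is proved in Section~\ref{sec:counting}, independently of Sections~\ref{sec:tracts}--\ref{sec:proof}.

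\section{Preliminaries}\label{sec:prelim}

The following notation is in force everywhere.
\begin{itemize}
    \item Meromorphic functions are defined on $\CC$, unless another domain is specified.
    \item $m$, $N$, $T$ and $S(r,f)$ have their usual meaning in Nevanlinna theory \cite{Hayman64}.
    \item $x$ denotes $\re z$, and $\UU$ denotes the set of cube roots of unity.
    \item $\langle u \rangle_r$ denotes the mean value of $u$ on the circle $|z| = r$.
    \item $C$ denotes a positive constant, which may change from line to line.
\end{itemize}

A change of variables removes the constants $a$ and $b$ from the problem.

\begin{remark}\label{rem:normalization}
    If $a\alpha^3 = b$ and $f(z) = \alpha\varphi(a\alpha^2 z)$, then
    $$(f' + af^3 - b)(z) = b \, (\varphi' + \varphi^3 - 1)(a\alpha^2 z).$$
    It is therefore enough to treat $a = b = 1$. The normalized problem is still invariant under translations and under the \emph{rotations} $f(z) \mapsto \alpha f(\alpha^2 z)$, where $\alpha \in \UU$.
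\end{remark}

Although omitting a value does not force $f$ to be constant, the corresponding normality criterion is known to hold.

\begin{theorem}[\cite{Pang, BergweilerEremenko, ChenFang}]\label{thm:normal}
    The meromorphic functions $\varphi$ on a plane domain for which $\varphi' + \varphi^3 - 1$ has no zeros form a normal family.
\end{theorem}

This follows by applying Pang's rescaling lemma to $1/\varphi$, together with the theorem that $\psi\psi'$ takes the value $1$ for every nonconstant meromorphic function $\psi$. See also the survey \cite{Zalcman}.

We need two facts about subharmonic functions.

\begin{lemma}[{\cite[Theorem 3.2.12]{Hormander}}]\label{lem:compactness}
    A sequence of subharmonic functions on $\CC$ which is locally uniformly bounded above either tends to $-\infty$ locally uniformly, or has a subsequence converging in $L^1_{\mathrm{loc}}$ to a subharmonic function.
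\end{lemma}

\begin{lemma}[\cite{AhlforsHeins}]\label{lem:half-plane}
    Let $u \geq 0$ be Lipschitz on $\{x \geq x_0\}$, subharmonic in the interior, and zero on the boundary. Put $c \coloneqq \sup u(z)/(x - x_0)$. Then $u(tz)/t \to cx$ locally uniformly on $\{x > 0\}$ as $t \to \infty$.
\end{lemma}

The Ahlfors--Heins theorem gives convergence along almost all rays, and the Lipschitz condition makes it locally uniform. Note that $c > 0$ unless $u = 0$.

Finally, we linearize the equation $y' = 1 - y^3$ at its equilibria.

\begin{notation}\label{not:Y}
    Let $\xi_1(y) = (y - 1) + \cdots$ be the function $\exp \int \frac{3\,dy}{y^3 - 1}$, which is holomorphic near $y = 1$. For $\omega \in \UU$, put $\xi_\omega(y) \coloneqq \xi_1(y/\omega)$. Then
    \begin{equation}\label{eq:linearization}
        (1 - y^3)\,\xi_\omega'(y) = -3\omega^2 \xi_\omega(y).
    \end{equation}
    Fix a small $\eta > 0$ such that the discs $|y - \omega| \leq \eta$ are disjoint, and each $\xi_\omega$ is univalent with $|\xi_\omega| \leq 1$ near its disc. Let $Y$ be the inverse of $\xi_1$. It satisfies $3XY'(X) = Y(X)^3 - 1$, which gives
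    \begin{equation}\label{eq:Y}
        Y(X) = 1 + X + X^2 + \tfrac{7}{6}X^3 + \tfrac{13}{9}X^4 + \cdots.
    \end{equation}
\end{notation}

\section{Examples}\label{sec:examples}

Exceptional functions exist by \cite{Mues}. We check directly that all the functions in Theorem~\ref{thm:intro main} are exceptional.

\begin{example}\label{ex:exceptional}
    Let $c \neq 0$ and $\gamma \neq 1$, and put
    \begin{equation}\label{eq:exceptional}
        f(z) = \frac{1 + \gamma c e^{-3z}}{1 + ce^{-3z}}.
    \end{equation}
    This function omits $1$ and $\gamma$, and $f' = -\frac{3}{1 - \gamma}(f - 1)(f - \gamma)$. If $\gamma = 0$, then
    $$f' + f^3 - 1 = (f - 1)^3.$$
    If $\gamma \in \UU \setminus \{1\}$, then $\frac{3}{1 - \gamma} = 1 - \gamma^2$, and hence
    $$f' + f^3 - 1 = (f - 1)^2(f - \gamma).$$
    In both cases $G \coloneqq f' + f^3 - 1$ has no zeros, and $m(r,1/G) = 3T(r,f) + O(1)$. In particular, Theorem~\ref{thm:intro proximity} would be false without the condition $Q(f) \not\equiv 0$.
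\end{example}

The next example shows that the constant in Theorem~\ref{thm:intro proximity} is optimal.

\begin{example}
    Let $F$ be a polynomial with two distinct zeros $\alpha$ and $\beta$. Put $\varphi \coloneqq 1/\Gamma$ and $f \coloneqq (\alpha + \beta e^\varphi)/(1 + e^\varphi)$. By H\"older's theorem on the gamma function, $f$ satisfies no algebraic differential equation. Let $G \coloneqq f^{(k)} + F(f)$. Where $f$ is close to $\alpha$, we have
    $$|G| \leq |f - \alpha|\left(C + \left|\frac{f^{(k)}}{f - \alpha}\right|\right),$$
    and similarly for $\beta$. Since $f$ omits both values, the lemma on the logarithmic derivative gives $m(r,1/G) \geq 2T(r,f) - S(r,f)$.
\end{example}

We can now state the main theorem in normalized form.

\begin{theorem}\label{thm:main}
    Let $f$ be a transcendental meromorphic function such that $f' + f^3 - 1$ has only finitely many zeros. Then, up to a rotation, $f$ has the form \eqref{eq:exceptional} with $c \neq 0$ and $\gamma \in \{0, e^{2\pi i/3}, e^{4\pi i/3}\}$.
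\end{theorem}

From here to the end of Section~\ref{sec:proof}, we fix such a function $f$ and write $G \coloneqq f' + f^3 - 1$.

\section{The set where \texorpdfstring{$G$}{G} is small}\label{sec:tracts}

We begin with the consequences of normality.

\begin{lemma}\label{lem:translates}
    The following hold.
    \begin{enumerate}
        \item $|f'| \leq C(1 + |f|^2)$ on $\CC$.\label{item:spherical}
        \item If $z_n \to \infty$ and $G(z_n) \to 0$, then $\dist(f(z_n), \UU) \to 0$.\label{item:near roots}
        \item For each $\delta \in (0,1)$, the function $G'/G$ is bounded on the set $\{|G| = \delta\}$.\label{item:level set}
    \end{enumerate}
\end{lemma}
\begin{proof}
    If $z_n \to \infty$, then $G(z_n + \cdot)$ is eventually free of zeros on any given disc. By Theorem~\ref{thm:normal}, a subsequence of $f(z_n + \cdot)$ converges locally uniformly on $\CC$, in the spherical metric, to some $\varphi$. Marty's criterion gives \eqref{item:spherical}.

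    Suppose also that $|G(z_n)| \leq 1$. With $\psi \coloneqq 1/f$, we have
    $$\frac{1}{G} = \frac{\psi^3}{1 - \psi\psi' - \psi^3}.$$
    This formula shows that $\varphi \not\equiv \infty$, and that $G(z_n + \cdot)$ converges spherically to $G_\infty \coloneqq \varphi' + \varphi^3 - 1$ even near the poles of $\varphi$. If $|G(z_n)| = \delta$, then $|G_\infty(0)| = \delta$, so $(G'/G)(z_n)$ converges along the subsequence. This proves \eqref{item:level set}.

    If $G(z_n) \to 0$, then $G_\infty \equiv 0$ by Hurwitz's theorem. A meromorphic solution of $\varphi' = 1 - \varphi^3$ has no poles, and it omits $\UU$ unless it is constant. By Picard's theorem, $\varphi$ is a constant in $\UU$. This proves \eqref{item:near roots}.
\end{proof}

Our first subharmonic function records how small $G$ is.

\begin{notation}
    Using Lemma~\ref{lem:translates}\eqref{item:near roots}, choose $\rho$ and $M > 0$ such that $\dist(f(z), \UU) < \eta$ whenever $|z| \geq \rho$ and $|G(z)| \leq e^{-M}$. Increasing $\rho$ and then $M$, we may assume that all zeros of $G$ lie in $|z| < \rho$, and that $|G| > e^{-M}$ on $|z| = \rho$. Put
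    $$D \coloneqq \{z \mid |z| > \rho, \ |G(z)| < e^{-M}\}.$$
    Define $H \coloneqq -\log|G| - M$ on $D$, and $H \coloneqq 0$ elsewhere.
\end{notation}

The function $H$ is continuous and subharmonic on $\CC$, and it is positive and harmonic on $D$. The inscribed disc argument in the next proof is the one used in \cite{BarrettEremenko}.

\begin{lemma}\label{lem:Lipschitz}
    The function $H$ is Lipschitz on $\CC$. In particular, $H(z) \leq C|z|$.
\end{lemma}
\begin{proof}
    Let $z \in D$, and let $z_1 \in \del D$ be a closest boundary point, at distance $d$. Harnack's inequality gives $H(z') \geq H(z)|z' - z_1|/(2d)$ for $z'$ on the segment $[z, z_1]$. Therefore $|(G'/G)(z_1)| \geq H(z)/(2d)$. Since $|G(z_1)| = e^{-M}$, Lemma~\ref{lem:translates}\eqref{item:level set} gives $H(z) \leq Cd$. By Harnack's inequality again, $|\nabla H(z)| \leq 2H(z)/d \leq C$.
\end{proof}

Next, we relate $H$ to the growth of $f$. Let $\Pi$ be a polynomial with the same zeros as $G$, counted with multiplicity. A pole of $f$ of order $\nu$ is a pole of $G$ of order $3\nu$. Hence $\Pi/G = h^3$ for an entire function $h$, and $g \coloneqq fh$ is an entire function having no zero in common with $h$.

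\begin{lemma}\label{lem:size}
    We have
    $$\log\max(|g|,|h|) = \tfrac{1}{3}H + O(\log(2 + |z|)).$$
    Consequently, $T(r,f) = \frac{1}{3}\langle H \rangle_r + O(\log r)$.
\end{lemma}
\begin{proof}
    We have $\max(|g|,|h|)^3 = |\Pi| \max(1,|f|)^3/|G|$. On $D$, the function $f$ is bounded and $1/|G| = e^{H + M}$. Now let $z \notin D$ with $|z| \geq \rho$, so that $|G| \geq e^{-M}$. By Lemma~\ref{lem:translates}\eqref{item:spherical}, we have $|G| \leq C\max(1,|f|)^3$, and $|G| \geq |f|^3/2$ when $|f|$ is large. So $\max(1,|f|)^3/|G|$ lies between two positive constants. This proves the first formula. The second follows from $T(r,f) = \langle \log\max(|g|,|h|) \rangle_r + O(1)$.
\end{proof}

On each component of $D$, the function $f$ stays within $\eta$ of a single $\omega \in \UU$, which we call the \emph{root} of the component. On that component we put $\xi \coloneqq \xi_\omega \circ f$. By \eqref{eq:linearization}, there is a constant $K > e^M$ such that
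\begin{equation}\label{eq:xi}
    |\xi' + 3\omega^2\xi| = |\xi_\omega'(f)G| \leq K|G| \quad \text{on } D.
\end{equation}
Our second subharmonic function detects where $f$ is much closer to solving the differential equation than it is to being constant.

\begin{notation}
    Define $V \coloneqq \log^+\dfrac{|\xi|}{K|G|}$ on $D$, and $V \coloneqq 0$ elsewhere.
\end{notation}

Since $|\xi| \leq 1$ and $K > e^M$, the function $V$ vanishes near $\del D$. It is continuous and subharmonic, and $0 \leq V \leq H$. On $\{V > 0\}$, the definitions and \eqref{eq:xi} give
\begin{equation}\label{eq:gradient}
    H - V = -\log|\xi| + \log K - M, \qquad \left|\nabla\left(H - V - 3\re(\omega^2 z)\right)\right| \leq e^{-V}.
\end{equation}
In particular, $V$ is Lipschitz. We now show that it has linear growth along a sequence.

\begin{proposition}\label{prop:V is large}
    We have $\limsup_{r \to \infty} \langle V \rangle_r/r > 0$.
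\end{proposition}
\begin{proof}
    On $D$ we have $H \leq V + \log(1/|\xi|) + C$, and $|\xi|$ is comparable to $|f - \omega|$. Hence
    $$\langle H \rangle_r \leq \langle V \rangle_r + \sum_{\omega \in \UU} m\left(r, \frac{1}{f - \omega}\right) + O(1).$$
    Since $f$ has finite order, the second main theorem bounds the sum by $2T(r,f) + O(\log r)$ for all large $r$. Lemma~\ref{lem:size} now gives
    $$\langle V \rangle_r \geq T(r,f) - O(\log r).$$
    As $f$ is transcendental, $V \not\equiv 0$.

    Suppose that $\langle V \rangle_r = o(r)$. Then $\langle H \rangle_r = o(r)$, and so $\max_{|z| \leq r} H \leq 3\langle H \rangle_{2r} = o(r)$. Let $\Omega$ be a component of $\{V > 0\}$, with root $\omega$. Let $u$ be equal to $V$ on $\Omega$ and to $0$ elsewhere. This is a nonnegative Lipschitz subharmonic function.

    By \eqref{eq:gradient}, the function $H - V$ increases at rate at least $2$ along every segment in $\Omega$ of direction $\omega$. Since $0 \leq H - V \leq H$, the segments of this direction in $\Omega \cap \{|z| \leq 2r\}$ have length at most some $\ell(r) = o(r)$. For large $r$, every maximal such segment in $\Omega$ which meets $\{|z| < r\}$ therefore lies in $\{|z| < 2r\}$, and $u$ vanishes at its endpoints. Put $I(r) \coloneqq \int_{|z| < r} u^2$. Applying the Poincar\'e inequality on these segments, and then the Caccioppoli inequality, we get
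    $$I(r) \leq \ell(r)^2 \int_{|z| < 2r} |\nabla u|^2 \leq C\,\frac{\ell(r)^2}{r^2}\, I(4r).$$
    Thus $I(4r)/I(r) \to \infty$. This is impossible, because $0 < I(r) \leq Cr^4$ for large $r$.
\end{proof}

\section{Behavior at large scales}\label{sec:profiles}

Since $H$ and $V$ are Lipschitz, their rescalings form a precompact family.

\begin{definition}
    A \emph{profile} is a pair $(w,v)$ of functions on $\CC$ such that
    $$\frac{H(r_n z)}{r_n} \to w(z), \qquad \frac{V(r_n z)}{r_n} \to v(z)$$
    locally uniformly, for some sequence $r_n \to \infty$.
\end{definition}

The functions in a profile are Lipschitz and subharmonic, with $0 \leq v \leq w$. The set of profiles is compact for locally uniform convergence, and it is invariant under the dilations $(w,v) \mapsto (w(t\,\cdot)/t, v(t\,\cdot)/t)$. By Proposition~\ref{prop:V is large}, some profile has $v \not\equiv 0$.

\begin{lemma}\label{lem:components}
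    Let $(w,v)$ be a profile and let $\Omega$ be a component of $\{w > 0\}$. After passing to a subsequence, there is $\omega \in \UU$ such that $f(r_n z) \to \omega$ locally uniformly on $\Omega$. On each component of $\{v > 0\}$ contained in $\Omega$, the function $w - v - 3\re(\omega^2 z)$ is constant.
\end{lemma}
\begin{proof}
    Fix $z_0 \in \Omega$, and pass to a subsequence on which the component of $D$ containing $r_n z_0$ has a fixed root $\omega$. If $E \subseteq \Omega$ is a compact connected set containing $z_0$, then $r_n E$ lies in that component for large $n$, and $G \to 0$ uniformly on $r_n E$. The first assertion follows from Lemma~\ref{lem:translates}\eqref{item:near roots}. The second follows from \eqref{eq:gradient}, since $V(r_n z) \to \infty$ locally uniformly on $\{v > 0\}$.
\end{proof}

Two further dilations produce a profile which is linear on each of two half-planes.

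\begin{proposition}\label{prop:profile}
    After a rotation of $f$, there are real numbers $\mu > 1$ and $\mu' \geq 0$ such that the following pair is a profile:
    $$(w,v) = \begin{cases}
        (3\mu x, \ 3(\mu - 1)x), & x \geq 0, \\
        (3\mu'|x|, \ 0), & x \leq 0.
    \end{cases}$$
\end{proposition}
\begin{proof}
    Start with a profile with $v \not\equiv 0$, and let $\Omega$ be a component of $\{v > 0\}$. A rotation of $f$ rotates $H$ and $V$ and permutes the roots, so we may assume that the root given by Lemma~\ref{lem:components} is $1$. Then $w - v = 3(x - x_0)$ on $\Omega$ for some $x_0$. Since $w \geq v$ and $\Omega$ is open, we have $\Omega \subseteq \{x > x_0\}$.

    Let $u$ be equal to $v$ on $\Omega$ and to $0$ elsewhere. By Lemma~\ref{lem:half-plane}, we have $u(tz)/t \to cx$ on $\{x > 0\}$, for some $c > 0$. In particular, if $x > 0$ then $tz \in \Omega$ for large $t$. Taking a limit of dilations, we obtain a profile with $v = cx$ and $w = (c + 3)x$ for $x \geq 0$. Put $\mu \coloneqq 1 + c/3$.

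    Both functions in this profile vanish on the imaginary axis, so Lemma~\ref{lem:half-plane} applies to them in the left half-plane. A second limit of dilations leaves the right half-plane unchanged, and gives $w = 3\mu'|x|$ and $v = c'|x|$ for $x \leq 0$, with $0 \leq c' \leq 3\mu'$. If $c' > 0$, then Lemma~\ref{lem:components} gives $3\omega^2 = c' - 3\mu' \leq 0$ for some $\omega \in \UU$, which is absurd. Hence $c' = 0$.
\end{proof}

We fix this profile and a sequence $r_n$ defining it. The profile translates into the following approximations to $f$.

\begin{lemma}\label{lem:asymptotics}
    After passing to a subsequence, there are $\omega \in \UU$ and constants $c_n \neq 0$ with $\log|c_n| = o(r_n)$ such that
    \begin{align}
        |f(r_n z) - Y(c_n e^{-3r_n z})| &\leq \exp\big(r_n(-3\mu x + o(1))\big) && (x > 0), \label{eq:right}\\
        |(g - \omega h)(r_n z)| &\leq \exp\big(r_n(-2\mu'|x| + o(1))\big) && (x < 0). \label{eq:left}
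    \end{align}
    Both estimates are locally uniform.
\end{lemma}
\begin{proof}
    Choose $L_n \to \infty$ so slowly that $\log L_n = o(r_n)$, and that the rescalings of $H$ and $V$ differ from $w$ and $v$ by $o(1/L_n)$ on $\{|z| \leq 2L_n\}$. Put
    $$E_n \coloneqq \{z \mid 1/L_n \leq x \leq L_n, \ |\im z| \leq L_n\}.$$
    For large $n$ we have $V > 0$ on $r_n E_n$. Since $w - v = 3x$ on the right half-plane, Lemma~\ref{lem:components} shows that the root there is $1$. Let $\Xi_n(z) \coloneqq \xi(r_n z)e^{3r_n z}$ and $c_n \coloneqq \Xi_n(L_n)$. The first formula in \eqref{eq:gradient} gives $\log|c_n| = o(r_n)$. By \eqref{eq:xi},
    $$|\Xi_n'(z)| \leq \exp\big(r_n(3(1 - \mu)x + o(1))\big)$$
    uniformly on $E_n$. The right-hand side decreases with $x$. Integrating from $z$ horizontally to the line $x = L_n$, and then vertically to $L_n$, we obtain the same bound for $|\Xi_n(z) - c_n|$. Multiplying by $e^{-3r_n z}$ and applying $Y$ gives \eqref{eq:right}.

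    By Lemma~\ref{lem:size}, we have $\max(|g|,|h|)(r_n z) = \exp(r_n(\mu'|x| + o(1)))$ for $x < 0$. If $\mu' = 0$, this gives \eqref{eq:left} for any $\omega$. If $\mu' > 0$, let $\omega$ be the root of the left half-plane from Lemma~\ref{lem:components}. At the points $r_n z$ with $x < 0$, we have
    $$|f - \omega| \leq C|\xi| \leq Ce^V|G| = \exp\big(r_n(-3\mu'|x| + o(1))\big).$$
    Multiplying by $|h|$ gives \eqref{eq:left}.
\end{proof}

\section{Rationality in an exponential}\label{sec:rational}

We now build an entire function which decays on both half-planes, up to an exponential factor. It is here that the inequality $3 > 2$ plays its decisive role: the approximations of Lemma~\ref{lem:asymptotics} are of cubic accuracy, whereas accuracy beyond the square already forces a linear relation.

\begin{proposition}\label{prop:rational}
    We have $f(z) = R(e^{-3z})$ for some rational function $R$.
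\end{proposition}
\begin{proof}
    Choose integers
    $$p = \frac{\mu - \mu' - 1}{2} + \sigma_1, \qquad q = \frac{\mu + \mu' - 1}{2} + \sigma_2$$
    with $|\sigma_1|, |\sigma_2| \leq \frac{1}{2}$. Since $\mu > 1$, we have $q \geq 0$. Moreover,
    \begin{equation}\label{eq:rounding}
    \begin{split}
        \min(\mu, p + q + 1) - \max(q - \mu', p) &= \frac{\mu + \mu' + 1}{2} + \min(0, \sigma_1 + \sigma_2) - \max(\sigma_1, \sigma_2) \\
        &\geq \frac{\mu + \mu'}{2}.
    \end{split}
    \end{equation}
    Let $\omega$ and $c_n$ be as in Lemma~\ref{lem:asymptotics}. There are polynomials $A$ and $B \neq 0$, with $\deg A \leq p$ and $\deg B \leq q$, such that
    \begin{equation}\label{eq:Pade}
        B(X)(Y(X) - \omega) - A(X) = O(X^{p + q + 1}).
    \end{equation}
    For $p \geq 0$, this is a system of $p + q + 1$ linear equations in $p + q + 2$ unknowns, and $B = 0$ would imply $A = 0$. For $p < 0$, take $A = 0$ and $B = X^q$. Define entire functions
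    $$\Phi_n(z) \coloneqq B(c_n e^{-3z})\big(g(z) - \omega h(z)\big) - A(c_n e^{-3z})h(z).$$
    If some $\Phi_n$ is zero, we are done. Otherwise, the functions $u_n(z) \coloneqq r_n^{-1}\log|\Phi_n(r_n z)|$ are subharmonic. They are locally uniformly bounded above, by Lemmas~\ref{lem:Lipschitz} and \ref{lem:size}.

    For $x > 0$, put $X \coloneqq c_n e^{-3r_n z}$ and write
    $$\Phi_n(r_n z) = h(r_n z)\Big(B(X)\big(f(r_n z) - Y(X)\big) + B(X)\big(Y(X) - \omega\big) - A(X)\Big).$$
    Lemma~\ref{lem:size}, \eqref{eq:right} and \eqref{eq:Pade} give
    $$u_n(z) \leq k_+ x + o(1), \qquad k_+ \coloneqq \mu - 3\min(\mu, p + q + 1).$$
    For $x < 0$, Lemma~\ref{lem:size}, \eqref{eq:left} and the bounds on the degrees give
    $$u_n(z) \leq k_-|x| + o(1), \qquad k_- \coloneqq \mu' + 3\max(q - \mu', p).$$
    By \eqref{eq:rounding}, we have $k_+ + k_- \leq -\frac{1}{2}(\mu + \mu') < 0$.

    Suppose that a subsequence of $u_n$ converges in $L^1_{\mathrm{loc}}$ to a subharmonic function $u$. Then
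    $$u(z) - \tfrac{1}{2}(k_+ - k_-)x \leq \tfrac{1}{2}(k_+ + k_-)|x|$$
    almost everywhere, and hence everywhere. The left-hand side is subharmonic and bounded above on $\CC$, so it is constant. This contradicts $k_+ + k_- < 0$. By Lemma~\ref{lem:compactness}, we conclude that $u_n \to -\infty$ locally uniformly. In particular,
    $$\max_{|z| \leq 1}|\Phi_n(z)| \leq e^{-r_n}$$
    for large $n$.

    Each $\Phi_n$ is a linear combination of the finitely many functions $e^{-3jz}(g - \omega h)$ and $e^{-3jz}h$, where $0 \leq j \leq \max(p,q)$. As $B \neq 0$ and $\log|c_n| = o(r_n)$, one of its coefficients has modulus at least $e^{-o(r_n)}$. If these functions were linearly independent, then the equivalence of norms on their span would give $\max_{|z| \leq 1}|\Phi_n| \geq e^{-o(r_n)}$. They are therefore linearly dependent, which means that $g/h \in \CC(e^{-3z})$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

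It remains to find the possible rational functions $R$. We will see that $R$ has very high contact with the series $Y$, so we first determine how high such contact can be.

\subsection{Rational approximation to \texorpdfstring{$Y$}{Y}}

The key property of $Y$ is the following positivity.

\begin{lemma}\label{lem:Markov}
    There is a positive measure $\sigma$ on $\mathbb{R}$, whose support is compact and infinite, such that
    $$Y(X) = 1 + \int \frac{X}{1 - tX}\,d\sigma(t).$$
\end{lemma}
\begin{proof}
    For $\re\tau$ sufficiently negative, the function $y(\tau) \coloneqq Y(e^\tau)$ solves
    $$\frac{dy}{d\tau} = \frac{y^3 - 1}{3}.$$
    Since $Y$ has real coefficients and $Y'(0) = 1$, we have $\im y(\tau) > 0$ if in addition $0 < \im\tau < \pi$.

    Consider the flow of this equation in real time. It preserves the real axis, and hence the upper half-plane. We claim that a nonreal trajectory cannot reach $\infty$ in finite forward time. Near $\infty$, we have
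    $$\int_y^\infty \frac{3\,ds}{s^3 - 1} = \tfrac{3}{2}\kappa(y)^2,$$
    where $\kappa(y) = 1/y + \cdots$ is a local coordinate with real coefficients. On a trajectory which escapes, this integral is the remaining time, so it is positive. Then $\kappa(y)$ is real, and so is $y$. This proves the claim.

    The flow therefore extends $y$ holomorphically to the whole strip $0 < \im\tau < \pi$, with values in the upper half-plane. Thus $\zeta \mapsto Y(1/\zeta) - 1$ maps the lower half-plane to the upper half-plane. It is also holomorphic near $\infty$, with real coefficients, and vanishes at $\infty$. By the Nevanlinna representation, it equals $\int (\zeta - t)^{-1}\,d\sigma(t)$ for a compactly supported positive measure $\sigma$.

    If the support were finite, then $Y$ would be a nonconstant rational solution of $3XY' = Y^3 - 1$. Comparing orders at a pole of $Y$ on the sphere shows that there is no such solution.
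\end{proof}

Gaussian quadrature (see \cite[Section 3.4]{Szego}) now describes the best rational approximations.

\begin{corollary}\label{cor:Gauss}
    Let $R \in \CC(X)$ have degree $d \geq 1$. Then $\ord_0(R - Y) \leq 2d + 1$. If equality holds, then
    \begin{equation}\label{eq:Gauss}
        R(X) = 1 + \sum_{i = 1}^d \frac{\lambda_i X}{1 - t_i X},
    \end{equation}
    where $\lambda_i > 0$, and the $t_i \in \mathbb{R}$ are the zeros of the monic orthogonal polynomial $\pi_d$ of $\sigma$.
\end{corollary}
\begin{proof}
    Let $R_d$ be the right-hand side of \eqref{eq:Gauss}, formed with the weights of Gaussian quadrature. The quadrature is exact in degrees less than $2d$, and its error on $t^{2d}$ is $\int \pi_d^2\,d\sigma > 0$. Hence $\ord_0(R_d - Y) = 2d + 1$. If $\ord_0(R - Y) \geq 2d + 1$, then $R - R_d$ has degree at most $2d$ and a zero of order greater than $2d$, so $R = R_d$.
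\end{proof}

By \eqref{eq:Y}, the first four moments of $\sigma$ are $1, 1, \frac{7}{6}, \frac{13}{9}$. Therefore
\begin{equation}\label{eq:orthogonal}
    \pi_1(t) = t - 1, \qquad \pi_2(t) = t^2 - \tfrac{5}{3}t + \tfrac{1}{2}.
\end{equation}

\subsection{The classification}

We can now identify $f$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
    By Proposition~\ref{prop:rational}, after a rotation we have $f = R(X)$, where $X = e^{-3z}$ and $R$ is rational of degree $d \geq 1$. Then $G = \Delta(X)$, where
    $$\Delta \coloneqq -3XR' + R^3 - 1.$$
    Counting poles on the sphere shows that $\Delta$ has degree $3d$. It has no zeros in $\CC \setminus \{0\}$, since any such zero would give infinitely many zeros of $G$. Let $\nu_0, \nu_\infty \geq 0$ be the multiplicities of $0$ and $\infty$ as zeros of $\Delta$. Then
    $$\nu_0 + \nu_\infty = 3d.$$

    Suppose that $\nu_\infty > 0$. Then $R(\infty) = \omega$ for some $\omega \in \UU$. If $R - \omega \sim cX^{-j}$ at $\infty$, then $\Delta \sim 3(j + \omega^2)cX^{-j}$, and the coefficient is nonzero. Hence
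    \begin{equation}\label{eq:at infinity}
        \nu_\infty = \ord_\infty(R - \omega) \leq d.
    \end{equation}
    In all cases, therefore, $\nu_0 \geq 2d$. It follows that $R(0) = \omega_0$ for some $\omega_0 \in \UU$. If $R - \omega_0 \sim cX^j$ at $0$, then $\Delta = 3(\omega_0^2 - j)cX^j + \cdots$. Since $j \leq d < \nu_0$, we must have $\omega_0 = 1$ and $j = 1$. After a translation of $z$, we may assume that $R = 1 + X + \cdots$.

    Now $R - Y \sim cX^j$ for some $j \geq 2$ and $c \neq 0$, and
    $$\Delta = -3X(R - Y)' + R^3 - Y^3 \sim 3(1 - j)cX^j.$$
    Thus $\ord_0(R - Y) = \nu_0$. By Corollary~\ref{cor:Gauss}, only two cases remain.

    \smallskip
    \emph{Case 1: $\nu_0 = 2d + 1$ and $\nu_\infty = d - 1$.} Here $R$ is given by \eqref{eq:Gauss}. If $d = 1$, then $R = 1/(1 - X)$ by \eqref{eq:orthogonal}, so $f$ has the form \eqref{eq:exceptional} with $\gamma = 0$.

    Suppose that $d \geq 2$. Then $R(\infty) \in \UU$. In particular, no $t_i$ is zero, and at $\infty$ we have
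    $$R = 1 - \sum_i \frac{\lambda_i}{t_i} - \frac{1}{X}\sum_i \frac{\lambda_i}{t_i^2} - \cdots.$$
    Since $R(\infty)$ is real, it equals $1$, so $\sum_i \lambda_i/t_i = 0$. The coefficient of $1/X$ is nonzero, so $\nu_\infty = 1$ by \eqref{eq:at infinity}, and $d = 2$. But both zeros of $\pi_2$ are positive by \eqref{eq:orthogonal}, which contradicts $\sum_i \lambda_i/t_i = 0$.

    \smallskip
    \emph{Case 2: $\nu_0 = 2d$ and $\nu_\infty = d$.} By \eqref{eq:at infinity}, the only zero of $R - \omega$ is at $\infty$. Hence $\omega \neq R(0) = 1$, and $U \coloneqq 1/(R - \omega)$ is a polynomial of degree $d$. Substituting $R = \omega + 1/U$, we find that
    $$\Delta = \frac{1 + UW}{U^3}, \qquad W \coloneqq 3XU' + 3\omega^2 U + 3\omega.$$
    The polynomial $W$ has degree $d$, and its leading coefficient is $3(d + \omega^2)$ times that of $U$. Since $1 + UW$ has degree $2d$ and vanishes to order $2d$ at $0$, we have
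    $$UW = cX^{2d} - 1$$
    for some $c \neq 0$. So all zeros of $U$ and $W$ have the same modulus. Comparing the products of the zeros of the two polynomials gives
    $$3|d + \omega^2| = \left|\frac{W(0)}{U(0)}\right| = \frac{1}{|U(0)|^2} = |1 - \omega|^2 = 3.$$
    As $|d + \omega^2|^2 = d^2 - d + 1$, it follows that $d = 1$. Thus $R$ is a M\"obius transformation with $R(0) = 1$ and $R(\infty) = \omega$, and $f$ has the form \eqref{eq:exceptional} with $\gamma = \omega$.
\end{proof}

Together with Remark~\ref{rem:normalization} and Example~\ref{ex:exceptional}, this proves Theorem~\ref{thm:intro main}.

\section{Counting zeros of differential polynomials}\label{sec:counting}

In this section, $\CC\{y\}$ denotes the ring of differential polynomials in $y$ with constant coefficients, and
$$G = y^{(k)} + ay^n + L \in \CC\{y\}$$
is as in Theorem~\ref{thm:intro proximity}. We write $[G]$ for the ideal generated by $G$ and its derivatives. The goal is an auxiliary polynomial which lies in a high power of $[G]$, but has poles of small order when evaluated on a meromorphic function.

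\begin{notation}
    For $p \in \CC[\theta_1, \dots, \theta_e]$, let $p(u_1 \mid \dots \mid u_e)$ be the multilinear expression obtained by replacing each monomial $\theta_1^{l_1} \cdots \theta_e^{l_e}$ by $u_1^{(l_1)} \cdots u_e^{(l_e)}$. Let $\mathcal{H}$ be the space of \emph{harmonic} polynomials, that is, those killed by every symmetric polynomial in the $\del/\del\theta_i$ with zero constant term. For differential indeterminates $X_0$ and $X_1$, put
    $$\mathcal{P}_i(X_0,X_1) \coloneqq \{p(\underbrace{X_1 \mid \dots \mid X_1}_{i} \mid \underbrace{X_0 \mid \dots \mid X_0}_{e - i}) \mid p \in \mathcal{H}\}, \qquad \mathcal{P} \coloneqq \bigoplus_{i = 0}^e \mathcal{P}_i.$$
\end{notation}

By the theorems of Chevalley and Steinberg \cite{Chevalley, Steinberg}, the space $\mathcal{H}$ is the regular representation of the symmetric group $S_e$, and its elements have degree at most $\binom{e}{2}$. It is clearly stable under partial derivatives. The next lemma is part of the known description of differentially homogeneous polynomials \cite{Reinhart, Etesse}. We include a proof of the form that we need.

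\begin{lemma}\label{lem:homogeneous}
    We have $\dim\mathcal{P}_i = \binom{e}{i}$. Moreover, the following hold for $P \in \mathcal{P}$.
    \begin{enumerate}
        \item $P(\varphi X_0, \varphi X_1) = \varphi^e P(X_0,X_1)$ for a differential indeterminate $\varphi$.\label{item:homogeneous}
        \item $P(X_0, yX_0 + Z) \in \CC\{y\} \otimes \mathcal{P}(X_0,Z)$. The coefficients are combinations of monomials $y^{(l_1)} \cdots y^{(l_s)}$ with $s \leq e$ and $l_1 + \dots + l_s \leq e^2$.\label{item:shear}
    \end{enumerate}
\end{lemma}
\begin{proof}
    Symmetrization identifies $\mathcal{P}_i$ with the invariants of $S_i \times S_{e - i}$ in $\mathcal{H}$, which gives the dimension. The Leibniz rule reads
    $$p(\varphi_1 u_1 \mid \dots \mid \varphi_e u_e) = \sum_{l_1, \dots, l_e} \frac{\varphi_1^{(l_1)} \cdots \varphi_e^{(l_e)}}{l_1! \cdots l_e!} \left(\frac{\del^{l_1 + \dots + l_e} p}{\del\theta_1^{l_1} \cdots \del\theta_e^{l_e}}\right)(u_1 \mid \dots \mid u_e).$$
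    If all $\varphi_i$ are equal to $\varphi$, then the operator applied to $p$ is symmetric, so only its constant term $\varphi^e$ acts on $\mathcal{H}$. This proves \eqref{item:homogeneous}. For \eqref{item:shear}, expand by multilinearity and apply the same formula with each $\varphi_i \in \{1, y\}$.
\end{proof}

The dimension of $\mathcal{P}$ is exponential in $e$, while the number of coefficients modulo $[G]$ grows only polynomially. This gives the auxiliary polynomial.

\begin{proposition}\label{prop:auxiliary}
    Let $0 < \delta < \frac{1}{2}$ and put $j \coloneqq \lceil (\frac{1}{2} - \delta)e \rceil$. If $e$ is large enough, there is $P \in \mathcal{P}$ such that $Q \coloneqq P(1,y)$ is a nonzero element of $[G]^j$.
\end{proposition}
\begin{proof}
    Modulo $[G]$, each $y^{(l)}$ is congruent to a unique $y_l \in \CC[y, \dots, y^{(k - 1)}]$, and induction gives $\deg y_l \leq 1 + l(n - 1)$. Thus the coefficients in Lemma~\ref{lem:homogeneous}\eqref{item:shear} reduce to polynomials of degree at most $ne^2$ in $k$ variables.

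    We require that the components of $P(X_0, yX_0 + Z)$ in $\CC\{y\} \otimes \mathcal{P}_i(X_0,Z)$ vanish modulo $[G]$ for all $i < j$. By Hoeffding's inequality, the number of linear conditions on $P$ is at most
    $$(ne^2 + 1)^k \sum_{i < j}\binom{e}{i} \leq (ne^2 + 1)^k \exp(-2\delta^2 e)\,2^e.$$
    For large $e$, this is less than $\dim\mathcal{P} = 2^e$, so there is a nonzero solution $P$. By Lemma~\ref{lem:homogeneous}\eqref{item:homogeneous}, we have $Q \neq 0$.

    Now regard $P(1, y + Z)$ as an ordinary polynomial in the variables $y^{(l)}$ and $Z^{(l)}$. Substitute $y_l$ for $y^{(l)}$ and $y^{(l)} - y_l$ for $Z^{(l)}$, simultaneously. The result is $Q$. The terms of degree less than $j$ in the $Z^{(l)}$ disappear, and $y^{(l)} - y_l \in [G]$. Hence $Q \in [G]^j$.
\end{proof}

Jensen's formula turns this into the desired estimate.

\begin{theorem}\label{thm:proximity}
    For every $\eps > 0$ there is a nonzero $Q \in \CC\{y\}$ such that
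    $$m\left(r, \frac{1}{G(f)}\right) \leq (2 + \eps)T(r,f) + S(r,f)$$
    for every transcendental meromorphic function $f$ with $Q(f) \not\equiv 0$.
\end{theorem}
\begin{proof}
    Apply Proposition~\ref{prop:auxiliary} with $\delta$ so small that $e/j \leq 2 + \eps$. Suppose that $Q(f) \not\equiv 0$. Since $Q \in [G]$, we also have $G(f) \not\equiv 0$. For a sufficiently large fixed $l_0$, put
    $$\Lambda \coloneqq 1 + \sum_{l = 1}^{l_0}\left(\left|\frac{f^{(l)}}{f}\right| + \left|\frac{G(f)^{(l)}}{G(f)}\right|\right).$$
    The lemma on the logarithmic derivative gives $\langle \log\Lambda \rangle_r = S(r,f)$. Write $t \coloneqq \max(1,|f|)$. Since $ay^n$ is the only term of $G$ of degree $n$, we have $t^n \leq C(|G(f)| + \Lambda^n t^{n - 1})$. It follows that
    \begin{equation}\label{eq:Clunie}
        t^n \leq C\Lambda^C \max(1, |G(f)|).
    \end{equation}

    As $Q$ has degree at most $e$, we have $|Q(f)| \leq C\Lambda^e t^e$ everywhere. Where $|G(f)| \leq 1$, the inequality \eqref{eq:Clunie} bounds $f$ and its derivatives by $C\Lambda^C$. Since $Q \in [G]^j$, we get $|Q(f)| \leq C\Lambda^C|G(f)|^j$ at these points. In both cases,
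    $$\log|Q(f)| \leq e\log^+|f| - j\log^+\frac{1}{|G(f)|} + C\log\Lambda + C.$$

    Write $f = g/h$, with $g$ and $h$ entire and without common zeros. By Lemma~\ref{lem:homogeneous}\eqref{item:homogeneous}, we have $Q(f) = P(h,g)/h^e$, so $N(r,Q(f)) \leq eN(r,f)$ for $r \geq 1$. Jensen's formula gives $\langle \log|Q(f)| \rangle_r \geq -eN(r,f) - O(1)$. Averaging the previous inequality over $|z| = r$, we conclude that
    $$j\,m\left(r, \frac{1}{G(f)}\right) \leq e\,m(r,f) + eN(r,f) + S(r,f).$$
    Dividing by $j$ completes the proof.
\end{proof}

When the power of $f$ dominates at the poles, we obtain a lower bound for the number of zeros.

\begin{corollary}\label{cor:zeros}
    Let $F$ be a polynomial of degree $n \geq k + 2$, let $G = y^{(k)} + F(y)$, and let $\eps > 0$ and $Q$ be as in Theorem~\ref{thm:proximity}. If $f$ is transcendental and $Q(f) \not\equiv 0$, then
    $$N\left(r, \frac{1}{G(f)}\right) \geq (n - 2 - \eps)T(r,f) - S(r,f).$$
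    In particular, this holds whenever $f$ satisfies no algebraic differential equation.
\end{corollary}
\begin{proof}
    A pole of $f$ of order $\nu$ is a pole of $G(f)$ of order $n\nu$, because $n\nu > \nu + k$. By \eqref{eq:Clunie}, we have $m(r,G(f)) \geq n\,m(r,f) - S(r,f)$. Hence $T(r,G(f)) \geq nT(r,f) - S(r,f)$, and the result follows from the first main theorem and Theorem~\ref{thm:proximity}.
\end{proof}

Theorem~\ref{thm:proximity} confines the exceptional functions to one differential equation, but does not identify them. Theorem~\ref{thm:main} identifies them for $y' + y^3 - 1$, which suggests the following problem.

\begin{question}
    Let $F$ be a polynomial of degree at least $3$ with simple zeros, and let $f$ be a transcendental meromorphic function such that $f' + F(f)$ has only finitely many zeros. Must $f$ be a rational function of $e^{\lambda z}$ for some $\lambda \in \CC$?
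\end{question}

\end{document}
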